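\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dist}{Dist}
\newcommand{\la}{\lambda}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\bL}{\mathbf L}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sg}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $G=GL_n(K)$, where $K$ is an infinite field of characteristic $p>0$. A pair of partitions $\la,\mu$ is generic if the Weyl module $\Delta(\mu)$ agrees with the Verma module in all weights between $\la$ and $\mu$. In characteristic zero, homomorphisms between Verma modules are unique up to scalars and obey a simple existence criterion. Our first main result shows that the modular situation is as different as possible. For every fixed prime above an absolute constant, deciding whether $\Hom_G(\Delta(\la),\Delta(\mu))\neq0$ is PSPACE-complete already for generic pairs, and every function computable in polynomial space occurs as the dimension of these spaces. Our second main result holds for all $p$ and concerns generic Carter--Payne pairs. Their homomorphism spaces are one-dimensional if fewer than $p$ cells are moved, and can have dimension exponential in $n$ if exactly $p$ cells are moved.
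\end{abstract}

\title[Homomorphisms between generic Weyl modules]{On universality of homomorphism spaces between generic Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $K$ be an infinite field of characteristic $p>0$ and let $\Delta(\la)$ be the Weyl module of $G=GL_n(K)$ with highest weight $\la$. One would like to know when $\Hom_G(\Delta(\la),\Delta(\mu))$ is nonzero and what its dimension is. Carter--Lusztig \cite{CL} and Carter--Payne \cite{CP} constructed nonzero maps when cells are moved between two rows. The answer is known for $GL_3$, by Cox--Parker \cite{CoP} and Maliakas--Stergiopoulou \cite{MS}. Dodge \cite{Do} and Lyle \cite{Ly} showed that the dimension is unbounded in general.

Evangelou, Maliakas and Stergiopoulou \cite{EMS} proved stability and nonvanishing theorems under a condition denoted there by $\la\in P(\mu)$. If $\mu$ has $n$ nonzero parts, the condition reads
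\begin{equation}\label{gen}
c_s:=\sum_{i\le s}(\mu_i-\la_i)\le\mu_s-\mu_{s+1}\qquad(1\le s<n).
\end{equation}
We call a pair $\la\unlhd\mu$ satisfying \eqref{gen} \emph{generic}. For such a pair the walls of the dominant chamber play no role, and we are asking for homomorphisms between ordinary Verma modules of the hyperalgebra. In characteristic zero that problem was solved by Verma and Bernstein--Gelfand--Gelfand \cite{BGG}: the dimension is at most one, and it equals one exactly when a chain of reflections leads down from $\mu$ to $\la$. So the generic pairs are the first place to look for a modular classification.

Our first main result (Theorem \ref{main}) shows that no such classification can be expected. For every prime $p$ above an absolute constant, it attaches to a quantified Boolean formula a generic pair whose homomorphism space has dimension equal to the number of satisfying assignments. Hence nonvanishing is PSPACE-complete in each such characteristic, for Weyl modules and for Specht modules (Corollary \ref{complete}). Unless standard complexity classes collapse, there is no efficiently checkable criterion for nonvanishing and no combinatorial formula for the dimension, even with signs (Corollary \ref{noformula}). For comparison, positivity of Kronecker coefficients is NP-hard \cite{IMW}, and positivity of symmetric group characters is as hard as the polynomial hierarchy \cite{IPP}, but both quantities have signed formulas. We have not computed the constant, and we do not settle the question for small primes.

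Our second main result (Theorem \ref{second}) is valid for every $p$. The dimensions of the Carter--Payne spaces are listed as unknown in \cite[Section 4]{EMS}; the case of a single cell is treated in \cite{Ku,EM}. We show that a generic Carter--Payne space is one-dimensional if fewer than $p$ cells are moved, and that moving $p$ cells can give dimension at least $2^{(n-3)/2}$.

The proof of the first result builds $\la$ and $\mu$ one block of rows at a time. Each block induces or restricts a module for the degenerate affine Hecke algebra. This is in the spirit of row removal \cite{FL} and uses the Hecke action of \cite{AS,CR}. Jantzen's generic decomposition patterns \cite[II.9.14]{Ja} then let us move the construction far away from the walls, a step with no analogue in characteristic zero. The calculation with two equal segments in Section 4 is of a kind familiar from \cite{KKKO}. The idea that a network of bounded width can carry a PSPACE-hard reachability problem comes from \cite{HD,Wr}.

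Section 2 contains notation and known facts. In Section 3 we define programs and realize their values as homomorphism spaces. In Section 4 we show that programs can manipulate configurations of subspaces. The two main results are proved in Sections 5 and 6.

\section{Recollections}

\subsection{Weyl modules}
We follow \cite{Ja}. Let $e_{ij}$ be the matrix units, $e_s=e_{s,s+1}$ and $f_s=e_{s+1,s}$. A weight vector is \emph{singular} if all $e_s^{(k)}$, $k\ge1$, kill it. The space $\Hom_G(\Delta(\la),M)$ consists of the singular vectors of weight $\la$ in $M$.

Let $\Dist^-$ be the algebra generated by the $f_s^{(k)}$. If $\la,\mu$ is generic, then
\begin{equation}\label{verma}
(\Dist^-)_{\nu-\mu}\simeq\Delta(\mu)_\nu\qquad\text{for }\la\unlhd\nu\unlhd\mu,
\end{equation}
by acting on a highest weight vector. Indeed, the map is onto, and the dimensions may be compared in characteristic zero, where the kernel is generated by the $f_s^{\mu_s-\mu_{s+1}+1}$.

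\subsection{Hecke algebras}
Let $\cH_k$ be the degenerate affine Hecke algebra, generated by commuting $x_1,\dots,x_k$ and the transpositions $s_1,\dots,s_{k-1}$, with $x_{r+1}=s_rx_rs_r+s_r$. Fix $N<p-1$ and the set of \emph{colours} $J=\{1,\dots,N\}$.

By \cite[Section 3]{BK}, the finite-dimensional $\cH_k$-modules with all eigenvalues of the $x_r$ in $J$ are the modules for the Khovanov--Lauda--Rouquier algebra of type $A_N$ on which the \emph{dots} $y_r$ are nilpotent. This identification respects restriction to $\cH_a\otimes\cH_b$, and hence induction. Such a module is the sum of its weight spaces, indexed by \emph{words} $(i_1,\dots,i_k)\in J^k$. The positions $1,\dots,k$ are \emph{strands}, and the multiset of colours is the \emph{content}. We need the following properties of the crossings $\psi_r$.
\begin{itemize}
\item $\psi_r$ interchanges the letters $i_r,i_{r+1}$ of a word.
\item $\psi_r^2=\pm(y_r-y_{r+1})$ if $|i_r-i_{r+1}|=1$, and $\psi_r^2=1$ if $|i_r-i_{r+1}|>1$.
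\item On strands of distinct colours, dots slide through crossings and the braid relations hold.
\item The sum of the dots on the strands of a given colour is central.
\end{itemize}

For an $\cH_a\otimes\cH_b$-module $M$ we write $\Ind M$ for the induced module, and $A\circ B=\Ind(A\otimes B)$. The words of $\Ind M$ are shuffles of the words of the two factors. The restriction of $\Ind M$ to $\cH_d\otimes\cH_{a+b-d}$ has a \emph{Mackey filtration} \cite[Proposition 2.18]{KL}. Its layers record which of the first $d$ strands come from each factor, and they are induced from restrictions of $M$. A layer lies lower if fewer of these strands come from the second factor.

The \emph{segment} $\sg{a,b}$ is the one-dimensional module whose word runs from $a$ to $b$ in steps of $1$ or of $-1$. On it $x_r=i_r$, the $s_r$ act by the sign of the step, and the $y_r,\psi_r$ act by zero. We put $\sg a=\sg{a,a}$. For a segment $S$, the module $S\circ S$ is irreducible \cite[Lemma 6.6]{KR}.

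\subsection{Flat modules}\label{flat}
Suppose the content $\Omega$ of $A$ has no repeated colour. An \emph{edge} is a subset $e=\{i,i+1\}\subseteq\Omega$. In a word, $e$ is in \emph{state} $1$ if $i$ precedes $i+1$, and in state $0$ otherwise. Weight spaces in which all edges have the same states are canonically identified. Crossing the two colours of $e$ gives the \emph{flips} $\up_e$, from state $0$ to state $1$, and $\dn_e$, from $1$ to $0$. Flips of different edges commute. Flipping $e$ twice gives the difference of its two dots, up to sign.

We call $A$ \emph{flat} if all dots act by zero. The same terms apply to modules for $\cH_a\otimes\cH_b$, each factor having its own edges.

Let $M$ have disjoint contents $\Omega',\Omega''$ in its two factors. An edge of $\Ind M$ that meets both is \emph{new}. The shuffle basis shows:
\begin{equation}\label{new}
\text{the flip of a new edge, from the state where its colour in $\Omega'$ comes first, is bijective.}
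\end{equation}
If $M$ is flat, then so is $\Ind M$, and the opposite flip is zero.

\section{Programs and their realization}

The key definition is the following.

\begin{definition}
Let $S$ be a segment of length $d$. To \emph{emit} $S$ is to replace a module $A$ by $S\circ A$. To \emph{absorb} $S$ is to replace $A$ by $E_SA=\Hom_{\cH_d}(S,A)$, where $\cH_d$ acts on the first $d$ strands and $E_SA$ is a module on the remaining ones.

A \emph{program} is a sequence of such steps. It is \emph{$N$-bounded} if it uses colours in $\{1,\dots,N\}$ and never has more than $N$ strands. It is \emph{closed} if it starts from the $\cH_0$-module $K$ and ends with no strands. The resulting vector space is its \emph{value}.
\end{definition}

\begin{theorem}\label{real}
Let $N\ge3$, $u=N+1$ and $p>2u^3$. From a closed $N$-bounded program with $h$ steps one can compute, in time polynomial in $h$ and $p$, a generic pair $\la',\mu'$ with $n=uh$ nonzero parts such that $\Hom_G(\Delta(\la'),\Delta(\mu'))$ is isomorphic to the value of the program. Moreover $c_s\le pu^2$ for all $s$.
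\end{theorem}

We keep these hypotheses on $N,u,p$ throughout the section.

\subsection{Adding a block of rows}
Modules for a Lie algebra $\gl(W)$ will be graded by the weight lattice, and maps will preserve the grading. We let $\cH_k$ act on $M\otimes W^{\otimes k}$ as in \cite{AS}. The $s_r$ permute the factors $W$, and
\[x_1=\Omega^W+\dim W,\qquad\text{where }\Omega^W=\sum e_{ij}\otimes e_{ji}\text{ acts on }M\otimes W.\]
Let $F^kM$ be the summand on which all eigenvalues lie in $J$. Put $\cB(M',M)=\Hom(M',F^kM)$, where $k$ is the difference of the total degrees of $M'$ and $M$.

Write $W=U\oplus V$, where $U$ is spanned by the first $u$ basis vectors $u_i$ and $V$ by the other basis vectors $v_a$. Put $v=\dim V$. Let $\mathfrak p$ be the stabilizer of $U$, with nilradical $\mathfrak u$. For a $\gl(U)$-module $Z$ and a $\gl(V)$-module $Y$, let $Z*Y$ be induced from the $\mathfrak p$-module $Z\otimes Y$.

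Fix an integer $t$. Let $\cK(M)$ be the space of vectors of $M$ that are killed by $\mathfrak u$ and on which $\gl(U)$ acts by the graded character $\det^t$. Then
\[\Hom({\det}^t*Y',M)=\Hom(Y',\cK(M)).\]
In the next two lemmas $S$ is a segment of length $d$ with colours in $J$. We put $\varepsilon=1$ and $Z_0=S^dU$ if $S$ increases, and $\varepsilon=-1$ and $Z_0=\Lambda^dU$ otherwise.

\begin{lemma}\label{emit}
If the last colour $c$ of $S$ is congruent to $t+v$ modulo $p$, and $Z=\det^t\otimes Z_0^*$, then $\cB(\det^t*Y',Z*Y)\simeq S\circ\cB(Y',Y)$.
\end{lemma}

\begin{proof}
By the tensor identity, $(Z*Y)\otimes W^{\otimes m}$ is filtered by the number $a$ of tensor factors lying in $U$. The $a$th layer is parabolically induced from
\[\bigoplus_{|I|=a}Z\otimes Y\otimes U^{\otimes I}\otimes V^{\otimes I^c}.\]
Let $\Omega^W_j$ pair $Z*Y$ with the $j$th factor $W$. It preserves the filtration. On the summand indexed by $I$ it acts as $\Omega^U_j$ if $j\in I$. If $j\notin I$ it acts as $\Omega^V_j-u-\sum_{r\in I}(r\,j)$, as one sees by moving the operators $e_{ai}$ to the left of the whole tensor product.

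Now $x_j=\Omega_j^W+\sum_{r<j}(r\,j)+\dim W$. So the summand $I=\{1,\dots,a\}$ is stable under $\cH_a\otimes\cH_{m-a}$, which acts in the standard way on $Z\otimes U^{\otimes a}$ (with the shift $\dim W$) and on $Y\otimes V^{\otimes(m-a)}$. Hence $F^m(Z*Y)$ has layers parabolically induced from $\Ind(F^aZ\otimes F^{m-a}Y)$.

The tensor product of a Weyl module with $U$ is filtered by the Weyl modules obtained by adding a cell, and $x_1$ acts on each by the shifted content of that cell. Starting from $Z$, at each stage we can either restore the next cell missing from $\det^t$, or add a cell to the first row. The restored cells spell the word of $S$. The cell in the first row has colour $c+u\notin J$. Thus $F^dZ=\det^t\otimes S$, and $F^aZ=0$ for $a>d$. The layers with $a<d$ have too small a degree in $U$ to contribute to $\cK$. Therefore $\cK(F^{d+k}(Z*Y))=S\circ F^kY$, and we apply $\Hom(Y',-)$.
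\end{proof}

\begin{lemma}\label{absorb}
If the first colour $c$ of $S$ is congruent to $t+u+v$ modulo $p$, and $Z=\det^t\otimes Z_0$, then $\cB(\det^t*Y',Z*Y)\simeq E_S\cB(Y',Y)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that $\cK$ commutes with $F$. The projection $W\to V$ induces a map $\pi:\cK(M\otimes W)\to\cK(M)\otimes V$. Let $w=\sum m_i\otimes u_i+\sum m_a\otimes v_a$ lie in $\cK(M\otimes W)$.

From $e_{ib}w=0$ we get $e_{ib}m_j=-\delta_{ij}m_b$. This gives $\pi\Omega^W=(\Omega^V-u)\pi$, so $\pi$ commutes with $x_1$. If $\pi w=0$, then $\mathfrak u$ kills the $m_i$, and $e_{jk}m_i=t\delta_{jk}m_i-\delta_{ij}m_k$. Hence $\Omega^Ww=(t-u)w$, so $x_1$ acts on $\ker\pi$ by $t+v$.

Conversely, let $w=\sum m_a\otimes v_a\in\cK(M)\otimes V$. Then $e_{ib}w=m_b\otimes u_i$, and this is killed by $\Omega^W-t$. So $(\Omega^W-t)w\in\cK(M\otimes W)$, and its image under $\pi$ is $(x_1-t-v)w$. As $t+v\equiv c-u\notin J$, the map $\pi$ is bijective on the summands with eigenvalues in $J$. Iterating, we obtain an $\cH_k$-linear isomorphism $\cK(F^kM)\simeq F^k\cK(M)$.

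\emph{Step 2.} We compute $\cK(Z*Y)$. For $w=\sum w_{a_1\dots a_d}\otimes v_{a_1}\otimes\dots\otimes v_{a_d}\in Y\otimes V^{\otimes d}$ with $s_rw=\varepsilon w$ for all $r$, put
\[\xi(w)=\sum e_{a_1i_1}\cdots e_{a_di_d}\otimes[u_{i_1}\cdots u_{i_d}]\otimes w_{a_1\dots a_d}\in Z*Y,\]
where the bracket denotes the product in $Z_0$. Since $p>2d$, Schur--Weyl duality shows that $\xi$ is a $\gl(V)$-isomorphism onto the space where $\gl(U)$ acts by $\det^t$. Using $[e_{jb},e_{ai}]=\delta_{ab}e_{ji}-\delta_{ij}e_{ab}$ we find
\[e_{jb}\,\xi(w)=d\sum e_{a_2i_2}\cdots e_{a_di_d}\otimes[u_ju_{i_2}\cdots u_{i_d}]\otimes\big((t+u-\Omega^V_1)w\big)_{ba_2\dots a_d}.\]
Here the single commutators give this expression with $t+u+\varepsilon(d-1)$ in place of $t+u$, and the double commutators cancel the extra term. Taking $j=1$ and the coefficient of $[u_1\cdots u_d]$, we see that $\mathfrak u$ kills $\xi(w)$ if and only if $x_1w=cw$. So $\cK(Z*Y)\simeq\Hom_{\cH_d}(S,Y\otimes V^{\otimes d})$.

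The two steps give $\cK(F^k(Z*Y))\simeq E_SF^{d+k}Y$, and we apply $\Hom(Y',-)$.
\end{proof}

\subsection{Moving away from the walls}
Call a weight $\tau$ of $H=GL_u$ \emph{small} if $\sum|\tau_i|\le3N$. Small dominant weights lie in the bottom alcove. Let $2\rho$ be the sum of the positive roots of $H$, let $w_0$ be the longest element of its Weyl group, and put
\[\eta=u^2(u-1,\dots,1,0),\qquad\hat\sigma=w_0\sigma+2(p-1)\rho.\]

\begin{lemma}\label{socle}
Let $\sigma$ be small and dominant. Then $\Delta(\hat\sigma+p\eta)$ has a submodule isomorphic to $L(\sigma)\otimes L(\eta)^{(1)}$, and the quotient has no composition factor $L(\tau+p\eta)$ with $\tau$ small.
\end{lemma}

\begin{proof}
Let $B$ be the negative Borel subgroup and $H_1$ the Frobenius kernel. The module $\hat Z=\operatorname{ind}_B^{H_1B}\hat\sigma$ has character $e^{w_0\sigma}\prod_{\alpha>0}(1+e^\alpha+\dots+e^{(p-1)\alpha})$ and head $L(\sigma)$ \cite[II.9.2, II.9.6]{Ja}. Its composition factors are $L(\tau_0)\otimes p\tau_1$ with $\tau_0$ restricted.

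The character gives $|\langle\tau_1,\alpha^\vee\rangle|\le2u$ for simple $\alpha$. Since $p>2u^3$, each $\eta+\tau_1$ is dominant and lies in the bottom alcove. By Kempf's theorem, inducing a composition series of $\hat Z\otimes p\eta$ to $H$ gives a composition series of $\nabla(\hat\sigma+p\eta)$; see \cite[II.9.14]{Ja}. Its factors are $L(\tau+p\eta)$, where $\tau=\tau_0+p\tau_1$, and the top one has $\tau=\sigma$. Contravariant duality gives the required submodule.

Suppose a small $\tau$ occurs. If $\tau$ is dominant, then $\tau=\sigma$ by the linkage principle. This factor occurs once, because the weight $w_0\sigma$ has multiplicity one in $\hat Z$. If $\tau$ is not dominant, then $-3N\le\langle\tau,\alpha^\vee\rangle<0$ for some simple $\alpha$. So $\langle\tau_0,\alpha^\vee\rangle\ge p-3N$, and $\tau-(p-3N)\alpha$ is a weight of $\hat Z$. This is impossible: all weights of $\hat Z$ are $\unrhd w_0\sigma$, while the coefficient of $\alpha$ in $\tau-w_0\sigma$ is at most $6N<p-3N$.
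\end{proof}

\subsection{Proof of Theorem \ref{real}}
Let $\bL=H^h\subseteq G$, with the blocks numbered from the bottom. To the $j$th step of the program attach the block $Z_j=\det^{t_j}\otimes L(\sigma_j)$ given by Lemma \ref{emit} or Lemma \ref{absorb}. Only the class of $t_j$ modulo $p$ is prescribed. We choose each $t_j$ minimal subject to $t_j\ge t_{j-1}+3pu^3$, where $t_0=0$.

Let $\la$ be the character $\bigotimes\det^{t_j}$ of $\bL$, and let $\mu$ be the highest weight of $Z=\bigotimes Z_j$. Write $\mathbb M(Y)$ for the $\gl_n$-module parabolically induced from an $\bL$-module $Y$. By the two lemmas, the value of the program is
\begin{equation}\label{par}
\Hom(\mathbb M(\la),\mathbb M(Z)).
\end{equation}
For the pair $\la,\mu$ we have $0\le c_s\le N$, since at the boundary between two blocks $c_s$ is the current number of strands.

Define $\la'$ and $\mu'$ on the $j$th block by
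\[\la'=(t_j^u)+p\eta,\qquad\mu'=(t_j^u)+\hat\sigma_j+p\eta.\]
Passing to this pair does not change $c_s$ at the boundaries. Inside the blocks it increases $c_s$ by an amount between $0$ and $pu^2/4$. All differences $\mu'_s-\mu'_{s+1}$ are at least $pu^2$. So $\la',\mu'$ is a generic pair of partitions with $c_s\le pu^2$.

At the boundaries $c_s<p$. Hence, by \eqref{verma}, the natural map $\mathbb M(\Delta_{\bL}(\mu'))\to\Delta(\mu')$ is bijective in the weights between $\la'$ and $\mu'$. For the same reason, a vector of weight $\la'$ is singular if and only if it is singular for $\bL$ and is killed by the $e_s$ at the boundaries.

Let $X$ be the component of the enveloping algebra of the opposite nilradical on which the centre of $\bL$ has weight $\la-\mu$. The $\bL$-singular vectors of weight $\la'$ in $\mathbb M(Y)$, for a subquotient $Y$ of $\Delta_{\bL}(\mu')$, form the space
\[\Hom_{\bL}(\Delta_{\bL}(\la'),X\otimes Y)=\Hom_{\bL}(X^*\otimes\Delta_{\bL}(\la'),Y).\]
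In a monomial of $X$, at most $N$ root vectors cross each boundary. So on each block the weights $\xi$ of $X$ satisfy $\sum|\xi_i|\le2N$. All $\la'-\xi$ are therefore dominant for $\bL$, and $X^*\otimes\Delta_{\bL}(\la')$ is filtered by the $\Delta_{\bL}(\la'-\xi)$.

By Lemma \ref{socle}, $\Delta_{\bL}(\mu')$ contains $Z\otimes E^{(1)}$, where $E=L(\eta)^{\otimes h}$, and the quotient has no composition factor of highest weight $\la'-\xi$. Thus all the vectors in question lie in
\[\mathbb M(Z\otimes E^{(1)})=\mathbb M(Z)\otimes E^{(1)}.\]
Up to determinants, the weights of $X\otimes Z$ are small. So $X\otimes Z$ is a direct sum of simple modules with restricted highest weights. By Steinberg's tensor product theorem, the $\bL$-singular vectors of weight $\la'$ are the $w\otimes w_\eta$, where $\bL$ acts on $w\in X\otimes Z$ by the character $\la$ and $w_\eta$ is a highest weight vector of $E^{(1)}$. The Lie algebra acts trivially on $E^{(1)}$. Hence $w\otimes w_\eta$ is singular exactly when $w$ defines an element of \eqref{par}. \qed

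\section{Wires and configurations of subspaces}

In this section colours are integers. Every program will be translated into $J$ at the end. All constructions are functorial, so they respect the commuting action of any further tensor factor. They also have mirror images under $i\mapsto-i$, which interchanges the states $0$ and $1$.

\subsection{Locality}

\begin{lemma}\label{local}\leavevmode
\begin{enumerate}
\item If the first colour of $S$ does not occur in the second factor of $M$, then $E_S\Ind M=\Ind E_SM$, where $E_S$ on the right acts on the first factor.
\item Let $r(A)$ be the restriction of $A$ to the words in which all colours $\le1$ precede all colours $\ge2$. Then $r$ commutes with emitting and absorbing segments with colours $\le1$. If the colour $1$ does not occur in $A$, then $A=\Ind r(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bottom Mackey layer contributes $\Ind E_SM$. In any other layer containing the word of $S$, this word begins in the first factor and passes to the second at some edge. By \eqref{new}, the crossing of that edge is injective. So $S$ has no nonzero map to the layer.

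(2) For absorption this is clear. For emission the relevant Mackey filtration has a single layer. The last statement holds because colours $\le0$ and $\ge2$ are not adjacent.
\end{proof}

\subsection{Exchanging two equal segments}
Let $S=\sg{1,\ell}$, with generator $v$ and word $\mathbf s$. The weight space $\mathbf{ss}$ of $S\circ S$ has basis $v\otimes v$, $\tau(v\otimes v)$, where $\tau$ crosses the two groups of $\ell$ strands. It is killed by $\psi_r$ for $r\ne\ell$, because the resulting words do not occur. So on this space $y:=y_1=\dots=y_\ell$, and the remaining dots equal $-y$.

By the Mackey filtration, $y\tau(v\otimes v)=\kappa\,v\otimes v$ for a scalar $\kappa$. If $\kappa$ were zero, then $v\otimes v\mapsto\tau(v\otimes v)$ would define a nonscalar endomorphism of $S\circ S$ of negative degree, hence a nonzero nilpotent one. This contradicts irreducibility. Put $\theta=\kappa^{-1}\tau$.

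By Frobenius reciprocity the same formulas hold in any module, for any vector $x$ on which two consecutive groups of strands act as on $v\otimes v$. That is,
\begin{equation}\label{theta}
y\,\theta x=x,\qquad\text{and the crossings inside either group kill }\theta x.
\end{equation}

\begin{lemma}\label{swap}
Let $\ell\ge2$, and let $A$ be flat with content an interval containing $0,\dots,\ell+1$. Put $a=\{0,1\}$, $f=\{1,2\}$ and $b=\{\ell,\ell+1\}$. Assume that $\dn_f=0$ and that the edges strictly between $f$ and $b$ are always in state $1$. Let $A_{ij}$ be the part of $A$ where $a,b,f$ are in the states $i,j,1$.
\begin{enumerate}
\item The module $C=E_S(S\circ A)$ is flat, and the parts $C_{ij}$ form a submodule. With $x$ ranging over $A_{01}$,
\begin{align*}
C_{01}&=A_{01},&C_{11}&=A_{11}\oplus\{\up_a\theta x:\up_ax=0\},\\
C_{00}&=A_{00}\oplus\{\dn_b\theta x:\dn_bx=0\},&C_{10}&=A_{10}\oplus\{\up_a\dn_b\theta x:\up_a\dn_bx=0\}.
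\end{align*}
The flips are determined by those of $A$, commutativity, and $\dn_a\up_a\theta x=\pm x$, $\up_b\dn_b\theta x=\pm x$.
\item Suppose also that $\dn_b=0$ on $A$, and let $1\le j<\ell$. The parts of $B=E_{\sg{0,j}}C$ with $b$ in the states $1$ and $0$ are
\[B_1\simeq A_{11},\qquad B_0\simeq(A_{10}\cap\ker\dn_a)\oplus A_{01},\]
with $\up_b(m,x)=\up_bm\pm\up_ax$ and $\dn_bm=(0,\pm\dn_am)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D$ consist of the vectors of $S\circ A$ whose words begin with $\mathbf s$ and which are killed by $\psi_1,\dots,\psi_{\ell-1}$. It is a module on the remaining strands, the operator $y=y_1=\dots=y_\ell$ commutes with this action, and $C=\ker y$. By centrality, the remaining dots are $-y$ for the colours of $S$ and zero for the others. Thus $C$ is flat, and on $D$ flipping $a$ or $b$ twice gives $\pm y$.

In a Mackey layer the colours $1,\dots,k$ of the prefix come from $S$ and the others from $A$. For $0<k<\ell$ the layer contributes nothing, since $\psi_k$ is injective on the relevant weight spaces by \eqref{new}. The bottom layer $k=\ell$ contributes $A$, on which $y=0$. The top layer contributes at most $S\circ E_SA$. In this module $a$ and $b$ are new edges, and the generating space is $A_{01}$.

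By \eqref{theta}, each generator $x$ lifts to $\theta x\in D$, where we abbreviate $v\otimes x$ to $x$. Hence
\[D=A\oplus\theta A_{01}\oplus\up_a\theta A_{01}\oplus\dn_b\theta A_{01}\oplus\up_a\dn_b\theta A_{01}.\]
Since $y\theta x=x$, the kernel of $y$ is as stated. The part with $f$ in state $1$ arises in the same way from the submodule $\bigoplus A_{ij}$ of $A$. So it is a submodule.

(2) Absorbing $\sg{0,j}$ selects the kernel of $\dn_a$ on $C_{11}\oplus C_{10}$. For $m+\up_a\theta x\in C_{11}$ the condition is $\dn_am\pm x=0$. It determines $x$, which automatically satisfies $\up_ax=0$. For $m+\up_a\dn_b\theta x\in C_{10}$ the element $x$ is arbitrary, and the condition is $\dn_am=0$. The formulas for the flips follow from (1).
\end{proof}

\begin{lemma}\label{product}
Let $M$ be flat, with first factor of content $\{1,2,3,4\}$ and second factor of content $\{0,1,2,3\}$. In the first factor put $e=\{2,3\}$, and assume the other edges are always in state $1$. In the second put $a=\{0,1\}$, $f=\{1,2\}$, $b=\{2,3\}$, and assume $\dn_f=0$. Let $M_{k;ij}$ be the part where $e,a,b,f$ are in the states $k,i,j,1$. Then absorbing $\sg{1,4},\sg0,\sg3,\sg{1,2}$ in turn from $\Ind M$ gives
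\[\{(m,x)\in M_{1;10}\oplus M_{0;01}:\ \dn_em=\up_a\dn_bx\}.\]
\end{lemma}

\begin{proof}
We need the vectors with word $(1,2,3,4,0,3,1,2)$ that are killed by $\psi_1,\psi_2,\psi_3,\psi_7$. The dots then vanish automatically: the dot of colour $4$ is zero, the first four dots are equal, and the rest follow by centrality.

The colours among the first four strands that come from the first factor are $\{1,2,3,4\}$, $\{1,3,4\}$ or $\{3,4\}$. This gives three Mackey layers, from bottom to top. For our word the bottom layer is $M_{1;10}$. On the middle layer $\psi_1$ is injective by \eqref{new}. The top layer is a copy of $M_{0;01}$.

Represent $x\in M_{0;01}$ by the word $(3,4,1,2,1,2,0,3)$, and let $\theta$ exchange the two groups $(1,2)$. Then
\[\tilde x=\up_e\up_a\dn_b\theta x\]
lifts $x$ from the top layer. Here $\up_e$ acts on the first four strands and the other two flips on the last four. By \eqref{theta}, $\psi_1$ and $\psi_7$ kill $\tilde x$. So does $\psi_3$, since no word begins with $(1,2,4)$. Also
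\[\psi_2\tilde x=\dn_e\up_e\up_a\dn_b\theta x=\pm y\,\up_a\dn_b\theta x=\pm\up_a\dn_bx.\]
A vector killed by $\psi_1$ thus has the form $m+\tilde x$ with $m\in M_{1;10}$. The only remaining condition is $\dn_em\pm\up_a\dn_bx=0$, and the sign can be absorbed into $x$.
\end{proof}

\subsection{Wires}
A \emph{wire} is an edge $\{i,i+1\}$ such that $i-1$ and $i+2$ do not occur in the content. A \emph{register} is a flat module whose content is a union of wires. We do not distinguish registers whose flips differ by signs.

Suppose $\{0,1\}$ is a wire, and let $1\le j<\ell<m$. Regard this wire as the first factor, and perform the steps
\begin{equation}\label{move}
\text{emit }\sg{2,m},\quad\text{emit }\sg{1,\ell},\quad\text{absorb }\sg{1,\ell},\quad\text{absorb }\sg{0,j}.
\end{equation}
By Lemma \ref{local}(1) the rest of the module may be ignored, whatever other colours it contains. After the first step Lemma \ref{swap}(2) applies, with $A_{00}=A_{10}=0$. It shows that the first factor now has content $\{j+1,\dots,m\}$, that its edge $\{\ell,\ell+1\}$ is a copy of the old wire, and that its other edges are always in state $1$.

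Taking $j=\ell-1$ and $m=\ell+1$, we have moved the wire to the right. The mirror image moves it to the left. So we may bring any wires into an empty interval of colours, work on them there while ignoring the others, and move the results back. In particular, we can arrange the following two situations.
\begin{itemize}
\item Move a wire $a$ to $\{0,1\}$, and then a wire $b$ to $\{2,3\}$. The new edge $f=\{1,2\}$ has $\dn_f=0$, and its state $1$ is a copy of the original module. This is the situation of Lemma \ref{swap} with $\ell=2$.
\item Next move a third wire $e$ from the left to $\{2,3\}$, taking $j=\ell-2$ and $m=\ell+2$ in \eqref{move}. This is the situation of Lemma \ref{product}.
\end{itemize}

A wire is \emph{increasing} if $\dn=0$ and $\up$ is injective, and \emph{decreasing} if $\up=0$ and $\dn$ is injective. A \emph{configuration} is a register all of whose wires are increasing. For a set $I$ of wires, let $A(I)$ be the part where exactly the wires in $I$ are in state $0$. The flips identify each $A(I)$ with a subspace of the \emph{ambient space} $A(\emptyset)$. We write $A(e)$ for $A(\{e\})$.

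\begin{proposition}\label{ops}
Programs can perform the following operations on a configuration $A$. The sets $I$ below consist of wires not involved in the operation.
\begin{enumerate}
\item Add a wire $e$ with $A(I\cup e)=A(I)$, or delete a wire and keep the spaces $A(I)$.
\item \emph{Copy:} replace $e$ by two wires. The new space attached to $I$ together with one or both of them is $A(I\cup e)$.
\item \emph{Meet:} replace $e,e'$ by one wire $o$, with $A(I\cup\{e,e'\})$ attached to $I\cup o$.
\item \emph{Sum:} if $A(e)\cap A(e')=0$, replace $e,e'$ by one wire $o$, with $A(I\cup e)\oplus A(I\cup e')$ attached to $I\cup o$.
\item If $e,e'$ are the only wires, replace $A$ by the vector space $A(e)\cap A(e')$.
\item Tensor with the configuration $P_q$ on new wires $1,\dots,q$ given by
\[P_q(I)=\{z\in K^q:\textstyle\sum z_i=0,\ z_i=0\text{ for }i\in I\}.\]
\end{enumerate}
In (1)--(4) the spaces $A(I)$ are unchanged. If the numbers of wires are bounded, all these programs are $N$-bounded and have at most $N$ steps for a single $N$, with the wires returned to fixed positions.
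\end{proposition}

\begin{proof}
(1) Emitting $\sg i$ and then $\sg{i+1}$ creates a wire $K\to K$ with $\up$ bijective. The other order makes $\dn$ bijective. Call these \emph{identity wires}. Emitting $\sg{i+1,i}$ creates a wire that is one-dimensional and in state $0$. Absorbing $\sg i$ and then $\sg{i+1}$ deletes a wire and keeps its state $1$. Absorbing $\sg{i+1,i}$ deletes it and keeps $\ker\up$.

(2) Place the wire at $\{0,1\}$, with states $A_0,A_1$. Emit $\sg{2,3}$, emit $\sg{1,2}$, and absorb $\sg{1,2}$. Then move the edge $\{0,1\}$ to the left. By Lemma \ref{local}(2) we obtain two separate wires carrying the module $\bigoplus C_{ij}$ of Lemma \ref{swap}(1).

If the original wire is increasing, then $C_{11}=A_1$, and the other three parts are copies of $A_0$. The flips $\dn$ vanish and the flips $\up$ are the natural inclusions. This proves (2).

Apply the same program to the one-dimensional wire in state $0$. Now all four $C_{ij}$ are one-dimensional. The flips out of $C_{00}$ and $C_{11}$ are bijective, and the others are zero. We call this register the \emph{band}.

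(3) Let $a$ be increasing and $b$ decreasing, and let $g=\up_a\dn_b:A_{01}\to A_{10}$. Create a band with wires $e,o$, and apply Lemma \ref{product} to $e,a,b$. When $o$ is in state $1$, the flip $\dn_e$ is bijective, and the result consists of the pairs $(gx,x)$ with $x\in A_{01}$. When $o$ is in state $0$, we have $\dn_e=0$, and the result is $A_{10}\oplus\ker g=A_{10}$. The flips of $o$ are $\dn_o(gx,x)=\pm gx$ and $\up_o=0$.

So $a,b$ have been replaced by the decreasing wire $g$. Taking for $b$ an identity wire, we can turn an increasing wire into a decreasing one with the same inclusion. The mirror image does the converse. Combining these operations gives (3).

(4), (5) For any two wires with $\dn_a=\dn_b=0$, Lemma \ref{swap}(2) with $\ell=2$ and $j=1$ replaces them by the single wire
\begin{equation}\label{sum}
A_{10}\oplus A_{01}\longrightarrow A_{11},\qquad(m,x)\mapsto\up_bm\pm\up_ax,
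\end{equation}
on which $\dn=0$. This gives (4). Taking the kernel of $\up$ afterwards gives (5).

(6) Create two bands with wires $a,o$ and $b,o'$, and a one-dimensional wire $e$ in state $0$. Lemma \ref{product} yields the kernel of $\up_a\otimes\dn_b$. With $a$ in state $0$, the wire $o$ is an increasing identity wire, and $\up_a$ is nonzero only in its state $0$. With $b$ in state $1$, the wire $o'$ is a decreasing identity wire, and $\dn_b$ is nonzero only in its state $1$.

Make $o'$ increasing, as in (3). We obtain a configuration $Q$ with
\[Q(\emptyset)=Q(o)=Q(o')=K,\qquad Q(\{o,o'\})=0.\]
Take $q$ copies of $Q$, and combine the wires $o'_1,\dots,o'_q$ by \eqref{sum}. When the wires $o_i$ with $i\in I$ are in state $0$ and the others in state $1$, the resulting wire is the map $\bigoplus_{i\notin I}K\to K$, $z\mapsto\sum\pm z_i$. The signs do not depend on $I$. Taking the kernel and rescaling the coordinates gives $P_q$.

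Each operation uses a bounded number of steps in a bounded interval of colours. This proves the last assertion.
\end{proof}

\section{A universality result}

\subsection{First main result and corollaries}

\begin{theorem}\label{main}
There is an absolute constant $p_0$ with the following property. Let $K$ be an infinite field of characteristic $p\ge p_0$. From a quantified Boolean formula $\varphi$, possibly with free variables, one can compute in time polynomial in $|\varphi|$ and $p$ a generic pair of partitions $\la,\mu$ with $n$ nonzero parts such that
\[\dim\Hom_{GL_n(K)}(\Delta(\la),\Delta(\mu))=\#\{\text{assignments of the free variables that satisfy }\varphi\}.\]
Moreover $c_s\le p_0p$ for all $s$.
\end{theorem}

In the corollaries $p\ge p_0$ is fixed and partitions are written in unary. Let $S^\la$ denote the Specht module for the symmetric group $\mathfrak S_r$.

\begin{corollary}\label{complete}
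Given partitions $\la,\mu$ of $r$, deciding whether $\Hom_G(\Delta(\la),\Delta(\mu))\ne0$ is PSPACE-complete. It remains so for generic pairs. The same holds for $\Hom_{\mathfrak S_r}(S^\mu,S^\la)$.
\end{corollary}

\begin{proof}
Hardness follows from the theorem for formulas without free variables \cite{SM}. The space of singular vectors does not depend on $n$ once $n$ is at least the number of parts. For $n=r$ and $p>2$ it has the same dimension as the Specht module space \cite[Theorem 3.7]{CL}.

For the upper bound, realize $\Delta(\mu)$ inside $(K^n)^{\otimes r}$ as in \cite{ABW}. Let $A$ be the matrix of the tableau vectors spanning $\Delta(\mu)_\la$, and let $E$ be the matrix of all the operators $e_s^{(k)}$. The dimension we want is $\operatorname{rank}A-\operatorname{rank}EA$. These matrices over $\mathbb F_p$ have exponential size, and their entries are computable in polynomial space. Ranks are computable in space polylogarithmic in the size \cite{Mu}.
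\end{proof}

\begin{corollary}\label{noformula}
Let $f$ be a function with nonnegative integer values of polynomially many bits that is computable in polynomial space. Then there is a polynomial-time map $x\mapsto(\la,\mu)$ to generic pairs with $f(x)=\dim\Hom_G(\Delta(\la),\Delta(\mu))$.

If nonvanishing or vanishing for generic pairs has certificates checkable in polynomial time, then $\mathrm{NP}=\mathrm{PSPACE}$. If the dimension is a difference of two $\#\mathrm P$ functions, then $\mathrm P^{\#\mathrm P}=\mathrm{PSPACE}$.
\end{corollary}

\begin{proof}
By \cite{SM}, the condition $z<f(x)$ is expressed by a quantified Boolean formula whose free variables are the bits of $z$, and this formula is computable from $x$ in polynomial time. Apply the theorem. The other assertions follow from Corollary \ref{complete}.
\end{proof}

For example, one may take for $f$ the weight multiplicities of simple modules for general linear groups, or the dimensions of simple modules for symmetric groups, in any fixed characteristic. These are ranks of Gram matrices, so they are computable in polynomial space.

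\subsection{Intersecting two subspaces}
Let $\Sigma$ be a finite set with $|\Sigma|\ge2$, and let $K^\Sigma$ have basis $v_a$, $a\in\Sigma$. A \emph{symbol} is either a letter $a\in\Sigma$, or an arrow $a\to b$ between distinct letters. Put $v_{a\to b}=v_a-v_b$. To a word $w$ of $m$ symbols we attach the vector $v_w=v_{w_1}\otimes\dots\otimes v_{w_m}$.

A \emph{branching program} of width $k$ and length $m$ is a deterministic automaton that reads $m$ symbols, has at most $k$ nodes at each time, and has partial transition maps that may depend on the time.

\begin{proposition}\label{two}
For every $\Sigma$ and $k$ there is an $N$ with the following property. Consider two branching programs of width $k$ and length $m$. Suppose that for each of them the vectors $v_w$ of the accepted words form a nonempty linearly independent family, and let $U,U'$ be the spans of the two families. Then one can compute in polynomial time a closed $N$-bounded program with $O(m)$ steps and value $U\cap U'$.
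\end{proposition}

\begin{proof}
Discard the nodes that lie on no accepting path. For a node $x$ at time $t$, the vectors $v_w$ of the words leading to $x$ are linearly independent, since we may append a common accepted suffix. Let $V_x\subseteq(K^\Sigma)^{\otimes t}$ be their span.

We construct, for $t=0,\dots,m$, a configuration with ambient space $(K^\Sigma)^{\otimes t}$ that has one wire with subspace $V_x$ for each node $x$ at time $t$ of either branching program. For $t=0$ use Proposition \ref{ops}(1).

To pass from $t$ to $t+1$, tensor with $P_q$, where $q=|\Sigma|+1$. Index its coordinates by $\Sigma\cup\{\infty\}$, and identify its ambient space with $K^\Sigma$ by forgetting the coordinate $\infty$. For each symbol $\sigma$ we have $Kv_\sigma=P_q(I_\sigma)$, where $I_\sigma$ is the complement of two coordinates.

For each transition from $x$ to $x'$ on $\sigma$, copy the wire of $x$ and the wires in $I_\sigma$, and take the meet of the copies. The resulting wire has subspace $V_x\otimes Kv_\sigma$. When this has been done for all transitions, delete the old wires. Then, for each $x'$, sum the wires of the transitions into $x'$. These sums are direct by linear independence, and they give $V_{x'}$.

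At time $m$, sum the wires of the accepting nodes of each branching program, and apply Proposition \ref{ops}(5). The number of wires is bounded throughout in terms of $|\Sigma|$ and $k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix a deterministic Turing machine with one tape and two tracks, the second of them read-only. Given $\varphi$ on the first track and an assignment $z$ on the second, it is to decide whether $z$ satisfies $\varphi$ within $m$ cells, where $m\ge2$ is polynomial in $|\varphi|$. Encode its instantaneous descriptions as words in $\Gamma^m$, with $\Gamma$ a fixed alphabet. Add a further track holding an $m$-digit counter in base $|\Gamma|$, and call the enlarged alphabet $\Sigma_0$.

Let $T$ be the partial map on $\Sigma_0^m$ that performs one step of the machine and increases the counter by one. It is undefined if the word does not have exactly one head, if the machine has halted, if the head would leave the $m$ cells, or if the counter would overflow. A halting run has fewer than $|\Gamma|^m$ steps, so a counter started at zero does not overflow during it. The words $(x_1,x'_1)\cdots(x_m,x'_m)$ with $x'=T(x)$ form a regular language.

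Put $\Sigma=\Sigma_0\sqcup\Sigma_0^2$. For each $x$ with $x'=T(x)$ defined, draw a directed path from $x$ to $x'$ in $\Sigma^m$ as follows. First replace each $x_i$ by $(x_i,x_i')$, from left to right. Then replace each $(x_i,x'_i)$ by $x'_i$, from left to right. Let $\mathcal G$ be the graph on $\Sigma^m$ formed by the union of these paths.

A word on the first half of such a path determines $x$. A word on the second half determines its own successor and $x'$. So every vertex has at most one outgoing edge. There is no directed cycle, because the counter increases. Hence $\mathcal G$ is a forest, and each component has exactly one sink.

An edge of $\mathcal G$ changes one letter. It is therefore described by a word $w$ of symbols containing one arrow, and $v_w$ is the difference of the basis vectors of its two ends. These vectors are linearly independent because $\mathcal G$ is a forest. Their span $U$ consists of the vectors whose coefficients sum to zero on every component. The words $w$ form a regular language, since a nondeterministic automaton can guess the pair $x,T(x)$ while reading $w$. So they are accepted by a branching program of width independent of $\varphi$.

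Mark the following vertices in $\Sigma_0^m$: the initial descriptions for $\varphi$, with arbitrary $z$ and counter zero, and all descriptions with a single head in the accepting state. We may assume that the initial state is not the accepting one. The marked words are accepted by a branching program of bounded width, with $\varphi$ built into its transitions. Let $U'$ be the span of their basis vectors.

The second track is constant on each component, so a component contains at most one marked initial vertex. Accepting vertices are sinks, so it contains at most one of these as well. Thus $\dim(U\cap U')$ is the number of components that contain two marked vertices. This is the number of assignments $z$ satisfying $\varphi$.

The alphabet and the widths are absolute constants. By Proposition \ref{two}, $U\cap U'$ is the value of a closed $N$-bounded program, with $N\ge3$ an absolute constant. Theorem \ref{real} completes the proof, with $p_0=2(N+1)^3+1$. \qed

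\section{Carter--Payne spaces}

\subsection{Second main result}
Recall that $\la,\mu$ is a \emph{Carter--Payne pair} if $\mu$ is obtained from $\la$ by moving $q$ cells from row $j$ up to row $i$, and $\mu_i-\mu_j+j-i-q$ is divisible by the least power of $p$ exceeding $q$. In that case $\Hom_G(\Delta(\la),\Delta(\mu))\neq0$ by \cite{CP}. The next theorem shows that uniqueness for generic pairs breaks down exactly at $q=p$.

\begin{theorem}\label{second}
Let $p$ be any prime.
\begin{enumerate}
\item If $\la,\mu$ is generic and $c_s<p$ for all $s$, then $\dim\Hom_G(\Delta(\la),\Delta(\mu))\le1$. In particular, the dimension is $1$ for generic Carter--Payne pairs with $q<p$.
\item Let $n=2m+1\ge3$. Suppose that all $\mu_s-\mu_{s+1}$ are at least $p$, and are congruent modulo $p$ to $-2$ for odd $s$ and to $0$ for even $s$. Let $\la=(\mu_1-p,\mu_2,\dots,\mu_{n-1},\mu_n+p)$. Then
\[\dim\Hom_G(\Delta(\la),\Delta(\mu))\ge2^{m-1}.\]
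The pair is generic. It is a Carter--Payne pair if $p^2$ divides $\mu_1-\mu_n+n-1-p$, which can be arranged by adding a multiple of $p$ to $\mu_1$ and $\la_1$.
\end{enumerate}
\end{theorem}

\begin{example}
For $p=3$, $\la=(11,10,7,3,3)$ and $\mu=(14,10,7,3)$, a computer calculation reported in \cite[Section 4]{EMS} gives dimension $2$. The maps constructed below therefore form a basis in this case. Replacing the first parts by $14$ and $17$ gives a Carter--Payne pair whose space has dimension at least $2$.
\end{example}

\subsection{Proof of Theorem \ref{second}}
(1) Let $\mathfrak b$ be the upper triangular subalgebra of $\gl_n$ and $\mathfrak n$ its nilradical. By \eqref{verma} and the bound $c_s<p$, we may compute in the Verma module of the Lie algebra. For the PBW filtration its associated graded module is $S(\gl_n/\mathfrak b)=K[\mathfrak n]$.

The leading term of a singular vector of weight $\la$ is killed by all $e_s$. As $c_s<p$, it is also killed by their divided powers. It is therefore a semi-invariant of the Borel subgroup, of a prescribed weight. The Borel subgroup has a dense orbit on $\mathfrak n$, so such a function is unique up to a scalar. Thus all nonzero singular vectors of weight $\la$ have proportional leading terms, and they span a space of dimension at most one.

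(2) The last assertions are immediate, since $\mu_1-\mu_n\equiv-2m\pmod p$. For $1\le i\le m$ put
\[\phi_i=f_{2i-1}\,f_{2i}^{(p)}\,f_{2i-1}^{(p-1)}.\]

\emph{Step 1.} We show that if $w$ is singular of weight congruent to $\mu$ modulo $p$, then so is $\phi_iw$. The weight condition is clear. We may take $i=1$. We use the formula
\[e_s^{(k)}f_s^{(j)}z=\tbinom{a-j+k}{k}f_s^{(j-k)}z,\]
valid when all $e_s^{(k)}$ with $k\ge1$ kill $z$ and the weight of $z$ takes the value $a$ on the $s$th simple coroot.

For $w$ and $s=1$ we have $a\equiv-2$, so $w'=f_1^{(p-1)}w$ is singular. For $w'$ and $s=2$ we have $a\equiv-1$. So $w''=f_2^{(p)}w'$ is killed by all the $e_s^{(k)}$, except that $e_2^{(p)}w''$ is some multiple of $w'$. For $w''$ and $s=1$ we have $a\equiv0$, so the $e_1^{(k)}$ kill $f_1w''$. Finally, $e_2^{(p)}f_1w''$ is a multiple of $f_1w'=pf_1^{(p)}w=0$. Hence $\phi_1w=f_1w''$ is singular.

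\emph{Step 2.} For $I\subseteq\{1,\dots,m-1\}$ let $\phi_I$ be the product of $\phi_1,\dots,\phi_m$ in an order such that $\phi_{i+1}$ stands to the left of $\phi_i$ exactly when $i\in I$. By Step 1, $\phi_I$ takes a highest weight vector of $\Delta(\mu)$ to a singular vector of weight $\la$. By \eqref{verma}, it remains to show that the $2^{m-1}$ elements $\phi_I$ are linearly independent in $\Dist^-$.

Pair $\Dist^-$ with the polynomial functions on the lower unitriangular group. Put
\[g_i=(1+\alpha_if_{2i-1})(1+\beta_if_{2i})(1+\gamma_if_{2i-1}),\]
and let $g$ be the product of the $g_i$ in the order used for $\phi_I$. Then $\langle\phi_I,F\rangle$ is the coefficient of $\prod_i\alpha_i\beta_i^p\gamma_i^{p-1}$ in $F(g)$. The subdiagonal entries of $g$ are $\alpha_i+\gamma_i$ and $\beta_i$. For $a\le b$, the entry $g_{2b+1,2a-1}$ is $\prod_{i=a}^b\beta_i\gamma_i$ if $\{a,\dots,b-1\}\subseteq I$, and is zero otherwise.

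Given $I'$, cut $\{1,\dots,m\}$ into intervals $[a,b]$ by joining $i$ to $i+1$ for $i\in I'$. Put
\[F_{I'}(g)=\prod_sg_{s+1,s}\prod_{[a,b]}g_{2b+1,2a-1}^{\,p-1}.\]
Then $\langle\phi_I,F_{I'}\rangle$ is $1$ if $I'\subseteq I$, and $0$ otherwise. This matrix is unitriangular, so the $\phi_I$ are linearly independent. \qed

\begin{thebibliography}{KKKO}
\bibitem[ABW]{ABW} K. Akin, D. Buchsbaum, J. Weyman, Schur functors and Schur complexes, Adv. Math. 44 (1982).
\bibitem[AS]{AS} T. Arakawa, T. Suzuki, Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra, J. Algebra 209 (1998).
\bibitem[BGG]{BGG} I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, Structure of representations generated by vectors of highest weight, Funct. Anal. Appl. 5 (1971).
\bibitem[BK]{BK} J. Brundan, A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras, Invent. Math. 178 (2009).
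\bibitem[CL]{CL} R. W. Carter, G. Lusztig, On the modular representations of the general linear and symmetric groups, Math. Z. 136 (1974).
\bibitem[CP]{CP} R. W. Carter, M. T. J. Payne, On homomorphisms between Weyl modules and Specht modules, Math. Proc. Cambridge Philos. Soc. 87 (1980).
\bibitem[CR]{CR} J. Chuang, R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, Ann. of Math. 167 (2008).
\bibitem[CoP]{CoP} A. Cox, A. Parker, Homomorphisms between Weyl modules for $SL_3(k)$, Trans. Amer. Math. Soc. 358 (2006).
\bibitem[Do]{Do} C. J. Dodge, Large dimension homomorphism spaces between Specht modules for symmetric groups, J. Pure Appl. Algebra 215 (2011).
\bibitem[EM]{EM} H. Ellers, J. Murray, Carter--Payne homomorphisms and branching rules for endomorphism rings of Specht modules, J. Group Theory 13 (2010).
\bibitem[EMS]{EMS} C. Evangelou, M. Maliakas, D.-D. Stergiopoulou, On stability and nonvanishing of homomorphism spaces between Weyl modules, Algebr. Comb. 7 (2024), 1761--1792.
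\bibitem[FL]{FL} M. Fayers, S. Lyle, Row and column removal theorems for homomorphisms between Specht modules, J. Pure Appl. Algebra 185 (2003).
\bibitem[HD]{HD} R. A. Hearn, E. D. Demaine, PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation, Theoret. Comput. Sci. 343 (2005).
\bibitem[IMW]{IMW} C. Ikenmeyer, K. Mulmuley, M. Walter, On vanishing of Kronecker coefficients, Comput. Complexity 26 (2017).
\bibitem[IPP]{IPP} C. Ikenmeyer, I. Pak, G. Panova, Positivity of the symmetric group characters is as hard as the polynomial time hierarchy, arXiv:2207.05423.
\bibitem[Ja]{Ja} J. C. Jantzen, Representations of Algebraic Groups, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim, S. Oh, Simplicity of heads and socles of tensor products, Compos. Math. 151 (2015).
\bibitem[KL]{KL} M. Khovanov, A. Lauda, A diagrammatic approach to categorification of quantum groups I, Represent. Theory 13 (2009).
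\bibitem[KR]{KR} A. Kleshchev, A. Ram, Representations of Khovanov--Lauda--Rouquier algebras and combinatorics of Lyndon words, Math. Ann. 349 (2011).
\bibitem[Ku]{Ku} U. Kulkarni, On the Ext groups between Weyl modules for $GL_n$, J. Algebra 304 (2006).
\bibitem[Ly]{Ly} S. Lyle, Large-dimensional homomorphism spaces between Weyl modules and Specht modules, J. Pure Appl. Algebra 217 (2013).
\bibitem[MS]{MS} M. Maliakas, D.-D. Stergiopoulou, Homomorphisms between Weyl modules for $GL_3$ in characteristic 2, arXiv:2611.19514.
\bibitem[Mu]{Mu} K. Mulmuley, A fast parallel algorithm to compute the rank of a matrix over an arbitrary field, Combinatorica 7 (1987).
\bibitem[SM]{SM} L. J. Stockmeyer, A. R. Meyer, Word problems requiring exponential time, Proc. 5th ACM Symposium on Theory of Computing (1973).
\bibitem[Wr]{Wr} M. Wrochna, Reconfiguration in bounded bandwidth and tree-depth, J. Comput. System Sci. 93 (2018).
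\end{thebibliography}

\end{document}
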